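\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hausdorff and Lyapunov dimensions: a short proof]
{A short proof of Rapaport's theorem on self-affine measures with equal
Hausdorff and Lyapunov dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a strongly separated self-affine measure on $\R^d$ with
Lyapunov dimension $D$, whose smallest Lyapunov exponent has multiplicity
$m<d$. Rapaport proved that $\mu$ has exact dimension $D$ whenever the
linear parts act irreducibly on $\wedge^m\R^d$ and the Furstenberg measure
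has dimension greater than $(m+1)(d-m)-D$. We give a short proof, which
also covers the case of equality. It rests on one estimate for the mass of
pairs of nearby points, and it uses no conditional measures, no projection
or slicing theorems, and no Ledrappier--Young formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and consider a finite IFS of invertible affine contractions
$\varphi_\lambda(x)=A_\lambda x+v_\lambda$ of $\R^d$, indexed by
$\lambda\in\Lambda$. A positive probability vector
$p=(p_\lambda)_{\lambda\in\Lambda}$ determines a self-affine probability
measure $\mu$ through the equation
\[
\mu=\sum_{\lambda\in\Lambda}p_\lambda\cdot\varphi_\lambda\mu .
\]
Write $D$ for its Lyapunov dimension. In \cite{R} Rapaport found a
condition on the matrices and the weights which, together with the strong
separation condition (SSC), guarantees that
\begin{equation}\label{goal}
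\lim_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=D
\quad\text{for $\mu$-a.e. }x .
\end{equation}
Our aim is to prove his theorem by a direct and elementary argument.

\subsection{Background}

Jordan, Pollicott and Simon \cite{JPS} showed that $\dim_H\mu\le D$ always
holds, and that $\dim_H\mu=\min\{d,D\}$ for almost all translations when
the matrices have norm less than $1/2$. For prescribed translations in the
plane, B\'ar\'any \cite{B} and Falconer and Kempton \cite{FK} obtained
\eqref{goal} from lower bounds on the dimension of the Furstenberg measure
$\mu_F$, for dominated and for positive matrices respectively. One such
bound is $\dim_H\mu_F+\dim_H\mu>2$. The theorem of \cite{R} replaces the
unknown $\dim_H\mu$ here by $D$, needs no domination, and applies for
every $d$.

\subsection{The main result}

Let $m$ be the multiplicity of the smallest Lyapunov exponent, so that
$\mu_F$ is a measure on the Grassmannian of $m$-planes. Precise definitions
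appear in Section~\ref{S2}.

\begin{thm*}
Suppose that the SSC holds, that $m<d$, that the matrices $A_\lambda$ act
irreducibly on $\wedge^m\R^d$, and that
\[
\dim_H^*\mu_F+D\ge(m+1)(d-m).
\]
Then \eqref{goal} holds.
\end{thm*}

With a strict inequality this is \cite[Theorem 4]{R}. Since
$\dim_H\le\dim_H^*$, it also contains the version stated in the
introduction of \cite{R}. The case of equality is due to Feng \cite{Fe}.
Thus only the proof is new.

\subsection{Comparison with earlier proofs}

The proof in \cite{R} first shows that typical slices of $\mu$ are exact
dimensional, and that their dimension is upper semi-continuous in the
translations. It then combines the almost sure result of \cite{JPS} with
bounds on exceptional sets, both for slices and for projections.

Feng \cite[Theorem 1.10(b)]{Fe} extended the theorem to a larger class of
measures and removed the irreducibility assumption. He obtains it as an
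application of exact dimensionality and the Ledrappier--Young formula for
affine systems. These are the main results of \cite{Fe}, and they complete
earlier work of B\'ar\'any and K\"aenm\"aki \cite{BK}.

Under other algebraic assumptions no bound on the dimension of $\mu_F$ is
needed. See \cite{BHR} for $d=2$, \cite{R2} for $d=3$, and the recent
preprint of Li, Pan and Zhang \cite{LPZ} for Zariski dense linear parts in
every dimension. These works use entropy increase theorems on top of the
Ledrappier--Young formula. The results just mentioned concern systems with
simple Lyapunov spectrum, so they do not contain the theorem above.

None of this machinery is used below. Beyond the standard facts that enter
the definitions, we quote three classical results: Birkhoff's ergodic
theorem, Furstenberg's law of large numbers for random matrix products, and
the Fourier formula for the energy of a measure.

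\subsection{About the proof}

Here is an outline, in which small errors in the exponents are ignored. Let
$w$ be a typical word of length $n$, and let $\delta$ be the smallest
singular value of $A_w$. By the SSC, points at distance less than $\delta$
lie in the same cylinder of generation $n$. The mass of such pairs inside
the cylinder of $w$ is at most $p_w\delta^D$ times the integral of
$|\widehat\mu|^2$ over an ellipsoid. This ellipsoid has diameter at most
$\delta^{c-1}$ for a fixed $c>0$. It has bounded width along $A_w^{-1}W$,
where $W$ is a $\mu_F$-typical plane. By stationarity $A_w^{-1}W$ has law
$\mu_F$, so by the hypothesis on $\mu_F$ a frequency $\xi$ lies in the
ellipsoid with probability at most $|\xi|^{D-d}$. With $s=\dim_H\mu$, the
total mass of close pairs is therefore at most $\delta^{s+c(D-s)}$. This
gives
\[
s\ge s+c(D-s),
\]
and so $s\ge D$. The matching upper bound on the local dimension follows by
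counting cubes.

Several ideas are borrowed. Pulling a small ball back by $\varphi_w$, and
finding enough good scales by applying the ergodic theorem to a skew
product, is the approach of \cite{FK}. Applying a Fourier estimate at the
unknown exponent $\dim_H\mu$ in order to rule out $\dim_H\mu<D$ is the last
step of \cite{R}. Averaging $|\widehat\mu|^2$ against a Frostman measure on
the Grassmannian is Falconer's method for exceptional projections
\cite{F1}, and Lemmas \ref{Lfourier} and \ref{Lgrass} are standard tools of
that subject (see \cite{M}). The upper bound is a variant of the covering
argument of \cite{JPS}. The simplification comes from applying Falconer's
averaging directly to the cylinders of $\mu$, so that projections and
slices never have to be introduced.

\subsection{Outline of the paper}

Section~\ref{S2} fixes notation and restates the theorem. In
Section~\ref{S3} we deduce it from two lemmas and from the pair estimate,
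Proposition~\ref{Pmain}. Section~\ref{S4} contains the input from random
matrices, Section~\ref{S5} proves the pair estimate, and Section~\ref{S6}
proves the remaining lemmas.

\section{Statement of the main result}\label{S2}

Let $1<|\Lambda|<\infty$, and for $\lambda\in\Lambda$ let
$A_\lambda\in Gl(d,\R)$ satisfy $\|A_\lambda\|<1$. Let $\varphi_\lambda$,
$p$ and $\mu$ be as in the introduction, and let $K$ be the attractor of
the IFS. The SSC says that the sets $\varphi_\lambda(K)$ are pairwise
disjoint. For a word $w=\lambda_0\ldots\lambda_{n-1}$ put
$\varphi_w=\varphi_{\lambda_0}\circ\dots\circ\varphi_{\lambda_{n-1}}$, and
define the products $A_w$ and $p_w$ in the same way.

Put $\Omega=\Lambda^{\mathbb N}$ and $\beta=p^{\mathbb N}$. Let $\sigma$ be
the left shift, and let $\omega|_n$ consist of the first $n$ letters of
$\omega\in\Omega$. The coding map $\Pi\omega=\lim_n\varphi_{\omega|_n}(0)$
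satisfies $\Pi\beta=\mu$ and
$\Pi\omega=\varphi_{\omega|_n}(\Pi\sigma^n\omega)$.

We write $\alpha_1(A)\ge\dots\ge\alpha_d(A)$ for the singular values of a
matrix $A$, and $A^*$ for its transpose. The Lyapunov exponents
$0>\gamma_1\ge\dots\ge\gamma_d$ are the $\beta$-almost sure limits
\begin{equation}\label{lyap}
\gamma_i=\lim_n\frac1n\log\alpha_i(A_{\omega|_n}).
\end{equation}
Put $h=-\sum_\lambda p_\lambda\log p_\lambda$, and let $0\le k\le d$ be
maximal with $h+\gamma_1+\dots+\gamma_k>0$. The Lyapunov dimension is
\[
D=k-\frac{h+\gamma_1+\dots+\gamma_k}{\gamma_{k+1}}\ \text{ if }k<d,
\qquad
D=-\frac{dh}{\gamma_1+\dots+\gamma_d}\ \text{ if }k=d.
\]

All balls are closed. For a Borel probability measure $\theta$ on a finite
dimensional normed space, the lower local dimension at $x$ is
\[
\underline d(\theta,x)=\liminf_{r\downarrow0}
\frac{\log\theta(B(x,r))}{\log r}.
\]
Its essential infimum and essential supremum with respect to $\theta$ are
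the lower and upper Hausdorff dimensions $\dim_H\theta$ and
$\dim_H^*\theta$ (see \cite[Chapter 10]{F2}). Note that for $u>0$ the Borel
sets
\begin{equation}\label{frost}
E_j(\theta,u)=\{x:\theta(B(x,r))\le jr^u\text{ for all }r>0\},
\qquad j=1,2,\dots,
\end{equation}
together contain every $x$ with $\underline d(\theta,x)>u$.

Let $m$ be the number of indices $i$ with $\gamma_i=\gamma_d$. Let
$G_{d,m}$ be the set of $m$-dimensional subspaces of $\R^d$ with the metric
$\|P_W-P_U\|$, where $P_W$ is the orthogonal projection onto $W$. It is a
compact manifold of dimension $m(d-m)$ inside the normed space of
$d\times d$ matrices. The closed group $\mathbf G$ generated by the
$A_\lambda$ is called $m$-irreducible if it preserves no subspace of
$\wedge^m\R^d$ other than $\{0\}$ and the whole space. When this holds and
$m<d$, the Furstenberg measure is the probability measure on $G_{d,m}$ with
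\begin{equation}\label{stat}
\mu_F=\sum_{\lambda\in\Lambda}p_\lambda\cdot A_\lambda^{-1}\mu_F .
\end{equation}
There is exactly one such measure \cite[Proposition 3]{R}, but
\eqref{stat} is the only property of it that we use.

\begin{thm}\label{T}
Suppose that the SSC holds, $m<d$, $\mathbf G$ is $m$-irreducible, and
\begin{equation}\label{hyp}
\dim_H^*\mu_F+D\ge(m+1)(d-m).
\end{equation}
Then $\mu$ has exact dimension $D$, that is, \eqref{goal} holds.
\end{thm}

\section{Proof of the main result}\label{S3}

The hypotheses of Theorem~\ref{T} are in force from now on. Put
$X=\Omega\times G_{d,m}$ and $\nu=\beta\times\mu_F$. By \eqref{stat} the
map $T(\omega,W)=(\sigma\omega,A_{\omega_0}^{-1}W)$ preserves $\nu$. Its
iterates are
\[
T^n(\omega,W)=(\sigma^n\omega,A_{\omega|_n}^{-1}W).
\]

\subsection{Statement of auxiliary claims}

The first lemma collects simple consequences of the hypotheses.

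\begin{lem}\label{Lsep}
\emph{(a)} There is $\rho\in(0,1)$ such that
$\dist(\varphi_w(K),\varphi_{w'}(K))>4\rho\,\alpha_d(A_w)$ for all distinct
words $w,w'$ of equal length.

\emph{(b)} We have $\dim_H\mu>0$.

\emph{(c)} We have $D<d$ and $h+\gamma_1+\dots+\gamma_d=(d-D)\gamma_d$.
\end{lem}

Fix $0<\epsilon<\min\{1,d-D\}$, and put
\[
c=\frac{\gamma_1}{2\gamma_d},\qquad
\kappa=\frac{\epsilon}{2d},\qquad
\delta_n=\exp\Big(\frac{n\gamma_d}{1-\kappa}\Big).
\]
The number $c\in(0,1)$ does not depend on $\epsilon$. The scales $\delta_n$
decrease geometrically, and are a little smaller than the typical value of
$\alpha_d(A_{\omega|_n})$. Constants implied by $\lesssim$ and $O(\cdot)$
may depend on the IFS, $p$, $\epsilon$, and the data $t,\theta$ below, but
on nothing else.

\begin{defn}
A pair $(w,W)\in\Lambda^n\times G_{d,m}$ is \emph{good} if
\begin{gather}
\delta_n\le\rho\,\alpha_d(A_w)\quad\text{and}\quad
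\|A_w\|\le\delta_n^{c},\label{G1}\\
\delta_n^{D+\epsilon}\le\frac{p_w\,\delta_n^d}{|\det A_w|}
\le\delta_n^{D-\epsilon},\label{G2}\\
|A_wu|\le\delta_n^{1-\epsilon}|u|
\quad\text{for all }u\in A_w^{-1}W.\label{G3}
\end{gather}
\end{defn}

\begin{lem}\label{Lgood}
For $\nu$-a.e.\ $(\omega,W)$, the pair $(\omega|_n,W)$ is good for all
large $n$.
\end{lem}

For a finite Borel measure $\theta$ on $\R^d$ write
\[
I_t(\theta)=\iint\frac{d\theta(x)\,d\theta(y)}{|x-y|^t},\qquad
\mathcal C_n(\theta)=\theta\times\theta\{(x,y):|x-y|\le4\delta_n\}.
\]
The next proposition is the main step. It starts from the exponent $t$ and
returns an exponent which is closer to $D$.

\begin{prop}\label{Pmain}
There is a Borel set $\mathcal U\subset G_{d,m}$ with
$\mu_F(\mathcal U)>0$ for which the following holds. Let $0<t\le D$, and
let $\theta$ be a finite Borel measure on $K$ with $I_t(\theta)<\infty$.
Put
\begin{gather*}
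\Gamma_n(W)=\{w\in\Lambda^n:(w,W)\text{ is good and }
A_w^{-1}W\in\mathcal U\},\\
\theta_{n,W}=\sum_{w\in\Gamma_n(W)}p_w\cdot\varphi_w\theta .
\end{gather*}
Then for all $n\ge1$,
\[
\int\mathcal C_n(\theta_{n,W})\,d\mu_F(W)
\lesssim\delta_n^{\,t+c(D-t)-(d+2)\epsilon}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{T}}

\begin{proof}[The upper bound]
Suppose that $w\in\Lambda^n$ satisfies \eqref{G1} and \eqref{G2}. The set
$\varphi_w(K)$ lies in a box with sides $O(\alpha_i(A_w))$, and
$\alpha_i(A_w)\ge\delta_n$ for all $i$. Hence it is covered by
\[
O(|\det A_w|\,\delta_n^{-d})=O(p_w\,\delta_n^{-D-\epsilon})
\]
cubes of diameter $\delta_n$. Summing over $w$, all these sets together are
covered by $O(\delta_n^{-D-\epsilon})$ such cubes. If one of the cubes
contains a point $x$ with $\mu(B(x,\delta_n))\le\delta_n^{D+2\epsilon}$,
then its mass is at most $\delta_n^{D+2\epsilon}$. Therefore
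\[
\nu\{(\omega,W):(\omega|_n,W)\text{ is good and }
\mu(B(\Pi\omega,\delta_n))\le\delta_n^{D+2\epsilon}\}
\lesssim\delta_n^{\epsilon}.
\]
By the Borel--Cantelli lemma and Lemma~\ref{Lgood}, $\mu$-a.e.\ $x$
satisfies $\mu(B(x,\delta_n))>\delta_n^{D+2\epsilon}$ for all large $n$.
The scales are geometric and $\epsilon$ can be arbitrarily small, so
\begin{equation}\label{upper}
\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}\le D
\quad\text{for $\mu$-a.e. }x .
\end{equation}
\end{proof}

\begin{proof}[The lower bound]
Put $s=\dim_H\mu$. By Lemma~\ref{Lsep}(b) and \eqref{upper} we have
$0<s\le D$, and it remains to show that $s\ge D$. Fix $0<t<t'<s$ and put
\[
b=t+c(D-t)-(d+3)\epsilon .
\]
Let $E$ be one of the sets $K\cap E_j(\mu,t')$ from \eqref{frost}, and let
$\theta=\mu|_E$. For $x\in E$,
\[
\int|x-y|^{-t}\,d\mu(y)\le1+\sum_{i\ge0}2^{(i+1)t}\,j\,2^{-it'}<\infty .
\]
Thus $I_t(\theta)<\infty$, and Proposition~\ref{Pmain} applies to $\theta$.
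We shall show that $\underline d(\mu,x)\ge b$ for $\mu$-a.e.\ $x\in E$.

Consider the set of heavy points
\[
H_n=\{x:\mu(B(x,\delta_n))\ge\delta_n^b\}.
\]
A subset of $H_n$ whose points are more than $2\delta_n$ apart has at most
$\delta_n^{-b}$ elements, because the $\delta_n$-balls around them are
disjoint. Taking a maximal such subset, we can partition $H_n$ into at most
$\delta_n^{-b}$ Borel sets of diameter at most $4\delta_n$. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
\theta_{n,W}(H_n)^2\le\delta_n^{-b}\,\mathcal C_n(\theta_{n,W}).
\end{equation}

Put $Y=\Pi^{-1}(E)\times\mathcal U$ and
\[
Z_n=\{(\omega,W)\in X:(\omega|_n,W)\text{ is good},\
T^n(\omega,W)\in Y,\ \Pi\omega\in H_n\}.
\]
A point $(\omega,W)$ with $\omega|_n=w$ belongs to $Z_n$ exactly when
$w\in\Gamma_n(W)$ and $\Pi\sigma^n\omega\in E\cap\varphi_w^{-1}(H_n)$.
Since $\beta$ is a product measure, the section of $Z_n$ over $W$ has
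measure $\theta_{n,W}(H_n)$. By \eqref{CS} and Proposition~\ref{Pmain},
\[
\nu(Z_n)^2\le\int\theta_{n,W}(H_n)^2\,d\mu_F(W)
\le\delta_n^{-b}\int\mathcal C_n(\theta_{n,W})\,d\mu_F(W)
\lesssim\delta_n^{\epsilon}.
\]
Hence $\sum_n\nu(Z_n)<\infty$. By the Borel--Cantelli lemma and
Lemma~\ref{Lgood}, $\nu$-a.e.\ $(\omega,W)$ satisfies
\begin{equation}\label{light}
\mu(B(\Pi\omega,\delta_n))<\delta_n^b
\quad\text{for all large $n$ with }T^n(\omega,W)\in Y.
\end{equation}

By Birkhoff's theorem, the frequency
$f=\lim_N\frac1N\sum_{n<N}1_Y\circ T^n$ exists almost everywhere and has
the same integral as $1_Y$ over every invariant set. Applying this to the
set $\{f=0\}$ shows that $f>0$ almost everywhere on $Y$. So for
$\nu$-a.e.\ $(\omega,W)\in Y$, the return times $n_1<n_2<\dots$ to $Y$
satisfy $i/n_i\to f(\omega,W)>0$, and in particular $n_{i+1}/n_i\to1$. If
$i$ is large and $\delta_{n_{i+1}}<r\le\delta_{n_i}$, then \eqref{light}
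gives
\[
\mu(B(\Pi\omega,r))\le\delta_{n_i}^b=r^{b+o(1)}.
\]
Thus $\underline d(\mu,\Pi\omega)\ge b$ almost everywhere on $Y$. Since
$\mu_F(\mathcal U)>0$, this means that $\underline d(\mu,x)\ge b$ for
$\mu$-a.e.\ $x\in E$.

As $t'<s$, the sets $K\cap E_j(\mu,t')$ cover $\mu$-almost every point, and
so $s\ge b$. Letting $\epsilon\downarrow0$ and $t\uparrow s$ gives
$s\ge s+c(D-s)$. Hence $s\ge D$, which together with \eqref{upper} proves
Theorem~\ref{T}.
\end{proof}

\section{An auxiliary result on random matrices}\label{S4}

We need the following law of large numbers. It goes back to Furstenberg
\cite{Fu}; see also \cite[Theorems 3.5 and 3.9]{FuK}.

\begin{thm*}
Let $V$ be a Euclidean space, and let $M_0,M_1,\dots$ be i.i.d.\ random
elements of $Gl(V)$ whose law has finite support. Suppose that no subspace
other than $\{0\}$ and $V$ is invariant under all elements of the support.
Then for each $0\ne v\in V$, almost surely
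\[
\lim_n\frac1n\log|M_{n-1}\cdots M_0v|
=\lim_n\frac1n\log\|M_{n-1}\cdots M_0\| .
\]
\end{thm*}

\begin{proof}[Proof of Lemma \ref{Lgood}]
By Fubini's theorem we may fix $W$ and consider a $\beta$-typical $\omega$.
Write $w=\omega|_n$, and recall that $e^{n\gamma_d}=\delta_n^{1-\kappa}$
with $0<\kappa<1/2$. By \eqref{lyap},
\[
\alpha_d(A_w)=\delta_n^{1-\kappa+o(1)}\quad\text{and}\quad
\|A_w\|=\delta_n^{2c(1-\kappa)+o(1)},
\]
so \eqref{G1} holds for large $n$. The ordinary law of large numbers gives
$p_w=e^{-nh+o(n)}$. Together with \eqref{lyap} and Lemma~\ref{Lsep}(c),
this yields
\[
\frac{p_w\,\delta_n^d}{|\det A_w|}
=e^{-n(d-D)\gamma_d+o(n)}\,\delta_n^d
=\delta_n^{D+\kappa(d-D)+o(1)} .
\]
Since $0<\kappa(d-D)<\epsilon$, also \eqref{G2} holds for large $n$.

For \eqref{G3}, apply the theorem with $M_i=\wedge^mA_{\omega_i}^{-1}$, and
with $v$ the wedge product of an orthonormal basis of $W$. This is allowed
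because a subspace invariant under every $\wedge^mA_\lambda^{-1}$ is
invariant under $\mathbf G$. We get
\[
\lim_n\frac1n\log|(\wedge^mA_w^{-1})v|
=\lim_n\frac1n\log\|\wedge^mA_w^{-1}\|
=-\sum_{i=d-m+1}^d\gamma_i=-m\gamma_d .
\]
Now $|(\wedge^mA_w^{-1})v|$ is the product of the $m$ singular values of
the restriction of $A_w^{-1}$ to $W$. Each of them is at most
$\|A_w^{-1}\|=e^{-n\gamma_d+o(n)}$, so each of them equals
$e^{-n\gamma_d+o(n)}$. The inverse map $A_w:A_w^{-1}W\to W$ therefore has
norm $\delta_n^{1-\kappa+o(1)}$. As $\kappa<\epsilon$, this gives
\eqref{G3} for large $n$.
\end{proof}

\section{Proof of Proposition \ref{Pmain}}\label{S5}

Write
$\widehat\theta(\xi)=\int e^{-2\pi i\langle x,\xi\rangle}\,d\theta(x)$. For
$0<t<d$ and a compactly supported finite Borel measure $\theta$ on $\R^d$,
the energy formula \cite[Theorem 3.10]{M} states that
\begin{equation}\label{energy}
I_t(\theta)=C_{d,t}\int|\widehat\theta(\xi)|^2\,|\xi|^{t-d}\,d\xi ,
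\end{equation}
where $0<C_{d,t}<\infty$. Put $\tau=d-D-\epsilon\in(0,d)$. We need two
more lemmas.

\begin{lem}\label{Lfourier}
For a finite Borel measure $\theta$ on $\R^d$, $A\in Gl(d,\R)$ and
$\delta>0$,
\[
\theta\times\theta\{(x,y):|A(x-y)|\le4\delta\}
\lesssim\frac{\delta^d}{|\det A|}
\int_{A^*B(0,1/\delta)}|\widehat\theta(\xi)|^2\,d\xi .
\]
\end{lem}

\begin{lem}\label{Lgrass}
There is a Borel set $\mathcal U\subset G_{d,m}$ with
$\mu_F(\mathcal U)>0$ such that
\[
\mu_F\{U\in\mathcal U:|P_U\xi|\le R\}\lesssim(R/|\xi|)^{\tau}
\quad\text{for all $R>0$ and }0\ne\xi\in\R^d .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{Pmain}]
Take $\mathcal U$ from Lemma~\ref{Lgrass}, and write $\delta=\delta_n$. By
\eqref{G1} and Lemma~\ref{Lsep}(a), the sets $\varphi_w(K)$ with
$w\in\Gamma_n(W)$ are more than $4\delta$ apart. Hence there are no cross
terms in $\mathcal C_n(\theta_{n,W})$, and Lemma~\ref{Lfourier} and
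\eqref{G2} give
\[
\mathcal C_n(\theta_{n,W})
=\sum_{w\in\Gamma_n(W)}p_w^2\,\mathcal C_n(\varphi_w\theta)
\lesssim\delta^{D-\epsilon}\sum_{w\in\Gamma_n(W)}p_w
\int_{A_w^*B(0,1/\delta)}|\widehat\theta(\xi)|^2\,d\xi .
\]

Let $w\in\Gamma_n(W)$ and $U=A_w^{-1}W$, and let $\xi=A_w^*\zeta$ with
$|\zeta|\le1/\delta$. Then $|\xi|\le\delta^{c-1}$ by \eqref{G1}. By
\eqref{G3}, every unit vector $u\in U$ satisfies
$|\langle\xi,u\rangle|=|\langle\zeta,A_wu\rangle|\le\delta^{-\epsilon}$.
So the ellipsoid $A_w^*B(0,1/\delta)$ is contained in the set
\[
S(U)=\{\xi:|\xi|\le\delta^{c-1}\text{ and }
|P_U\xi|\le\delta^{-\epsilon}\},
\]
which depends on $w$ only through $U$. With
$\Phi(U)=1_{\mathcal U}(U)\int_{S(U)}|\widehat\theta(\xi)|^2\,d\xi$, we
obtain
\[
\mathcal C_n(\theta_{n,W})
\lesssim\delta^{D-\epsilon}\sum_{w\in\Lambda^n}p_w\,\Phi(A_w^{-1}W).
\]

Integrate over $W$. Using \eqref{stat} $n$ times, and then Fubini's theorem
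and Lemma~\ref{Lgrass}, we get
\[
\int\mathcal C_n(\theta_{n,W})\,d\mu_F(W)
\lesssim\delta^{D-\epsilon}\int\Phi\,d\mu_F
\lesssim\delta^{D-\epsilon-\epsilon\tau}
\int_{|\xi|\le\delta^{c-1}}|\widehat\theta(\xi)|^2\,|\xi|^{-\tau}\,d\xi .
\]
Finally, $|\xi|^{-\tau}=|\xi|^{t-d}\,|\xi|^{D-t+\epsilon}$ and
$D-t+\epsilon>0$. By \eqref{energy}, the last integral is therefore
$O(\delta^{-(1-c)(D-t+\epsilon)})$. The proposition follows, because
\[
D-\epsilon-\epsilon\tau-(1-c)(D-t+\epsilon)
\ge t+c(D-t)-(d+2)\epsilon .\qedhere
\]
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{S6}

\begin{proof}[Proof of Lemma \ref{Lsep}]
(a) Choose $\rho\in(0,1)$ so that the sets $\varphi_\lambda(K)$ are more
than $4\rho$ apart. If $z$ is the longest common prefix of $w$ and $w'$,
then the distance in question exceeds $4\rho\,\alpha_d(A_z)$. Since the
matrices are contractions, $\alpha_d(A_z)\ge\alpha_d(A_w)$.

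(b) Put $a=\min_\lambda\alpha_d(A_\lambda)$. By (a), a ball of radius
$\rho a^n$ centred in $K$ meets just one of the sets $\varphi_w(K)$ with
$w\in\Lambda^n$. Its mass is thus at most $(\max_\lambda p_\lambda)^n$, and
$\max_\lambda p_\lambda<1$.

(c) Let $K_r$ be the open $r$-neighbourhood of $K$, and put
$a'=\max_\lambda\|A_\lambda\|<1$. The sets $\varphi_\lambda(K_\rho)$ are
disjoint and lie in $K_{a'\rho}$, whose volume is strictly smaller than
that of $K_\rho$. Hence $\sum_\lambda|\det A_\lambda|<1$. By \eqref{lyap}
and the law of large numbers,
$\sum_i\gamma_i=\sum_\lambda p_\lambda\log|\det A_\lambda|$, so Jensen's
inequality gives
\[
h+\gamma_1+\dots+\gamma_d
=\sum_\lambda p_\lambda\log\frac{|\det A_\lambda|}{p_\lambda}
\le\log\sum_\lambda|\det A_\lambda|<0 .
\]
Let $L$ be the continuous function on $[0,d]$ with $L(0)=h$ and slope
$\gamma_i$ on $[i-1,i]$. We have just shown that $L(d)<0$. So $k<d$, the
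number $D$ is the zero of $L$, and $D<d$. Since
$\dim_H^*\mu_F\le m(d-m)$, \eqref{hyp} gives $D\ge d-m$. The slope of $L$
on $[d-m,d]$ is $\gamma_d$, and hence $L(d)=(d-D)\gamma_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfourier}]
Let $\phi$ be the multiple of the indicator function of $B(0,1/24)$ with
$\int\phi=2$. Then
$\widehat\phi(x)=\int\phi(\zeta)\cos(2\pi\langle x,\zeta\rangle)\,d\zeta$
is real, and it is at least $1$ for $|x|\le4$. Thus $\psi=\phi*\phi$ is
bounded, is supported in $B(0,1)$, and satisfies
$\widehat\psi=(\widehat\phi)^2\ge1_{B(0,4)}$. By Fubini's theorem, the
left-hand side in the lemma is at most
\[
\iint\widehat\psi\big(A(x-y)/\delta\big)\,d\theta(x)\,d\theta(y)
=\int\psi(\zeta)\,|\widehat\theta(A^*\zeta/\delta)|^2\,d\zeta .
\]
Now substitute $\xi=A^*\zeta/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgrass}]
Put $l=m(d-m-1)$. Hypothesis \eqref{hyp} says that
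$\dim_H^*\mu_F\ge l+d-D$, which exceeds $l+\tau$. So for some $j$ the set
$\mathcal U=G_{d,m}\cap E_j(\mu_F,l+\tau)$ has positive measure.

Put $e=\xi/|\xi|$ and $r=R/|\xi|$. We may assume that $r<1$. The $m$-planes
contained in $e^\perp$ form an isometric copy $\mathcal Z$ of $G_{d-1,m}$.
This is a compact manifold of dimension $l$ (a point if $m=d-1$), so it is
covered by $O(r^{-l})$ balls of radius $r$, uniformly in $e$.

Suppose that $|P_Ue|\le r$. The unit vector $e'$ in the direction of
$e-P_Ue$ is orthogonal to $U$ and satisfies $|e-e'|\le2r$. Let $Q$ be the
rotation which takes $e'$ to $e$ and fixes $\{e,e'\}^\perp$ pointwise. Then
$\|Q-I\|=|e-e'|\le2r$ and $QU\in\mathcal Z$, and
\[
\|P_{QU}-P_U\|=\|QP_UQ^*-P_U\|\le4r .
\]
Consequently $\{U:|P_Ue|\le r\}$ is covered by $O(r^{-l})$ balls of radius
$5r$. Each of these balls that meets $\mathcal U$ has $\mu_F$-mass at most
$j(10r)^{l+\tau}$, so their total mass is $O(r^\tau)$.
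\end{proof}

\begin{thebibliography}{BHR}

\bibitem[B]{B} B. B\'ar\'any, \emph{On the Ledrappier--Young formula for
self-affine measures}, Math. Proc. Cambridge Philos. Soc. \textbf{159}
(2015), 405--432.

\bibitem[BHR]{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport,
\emph{Hausdorff dimension of planar self-affine sets and measures}, Invent.
Math. \textbf{216} (2019), 601--659.

\bibitem[BK]{BK} B. B\'ar\'any and A. K\"aenm\"aki, \emph{Ledrappier--Young
formula and exact dimensionality of self-affine measures}, Adv. Math.
\textbf{318} (2017), 88--129.

\bibitem[F1]{F1} K. J. Falconer, \emph{Hausdorff dimension and the
exceptional set of projections}, Mathematika \textbf{29} (1982), 109--115.

\bibitem[F2]{F2} K. J. Falconer, \emph{Techniques in Fractal Geometry},
Wiley, 1997.

\bibitem[FK]{FK} K. J. Falconer and T. Kempton, \emph{Planar self-affine
sets with equal Hausdorff, box and affinity dimensions}, Ergodic Theory
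Dynam. Systems \textbf{38} (2018), 1369--1388.

\bibitem[Fe]{Fe} D.-J. Feng, \emph{Dimension of invariant measures for
affine iterated function systems}, Duke Math. J. \textbf{172} (2023),
701--774. Numbering as in arXiv:1901.01691.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Noncommuting random products},
Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem[FuK]{FuK} H. Furstenberg and Y. Kifer, \emph{Random matrix
products and measures on projective spaces}, Israel J. Math. \textbf{46}
(1983), 12--32.

\bibitem[JPS]{JPS} T. Jordan, M. Pollicott and K. Simon, \emph{Hausdorff
dimension for randomly perturbed self affine attractors}, Comm. Math. Phys.
\textbf{270} (2007), 519--544.

\bibitem[LPZ]{LPZ} J. Li, W. Pan and Z. Zhang, \emph{Dimension of affine
iterated function systems on $\R^d$}, preprint (2026), arXiv:2610.15485.

\bibitem[M]{M} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension},
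Cambridge University Press, 2015.

\bibitem[R]{R} A. Rapaport, \emph{On self-affine measures with equal
Hausdorff and Lyapunov dimensions}, Trans. Amer. Math. Soc. \textbf{370}
(2018), 4759--4783. Numbering as in arXiv:1511.06893.

\bibitem[R2]{R2} A. Rapaport, \emph{On self-affine measures associated to
strongly irreducible and proximal systems}, arXiv:2212.07215.

\end{thebibliography}

\end{document}
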